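\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mod}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Dol}{\mathrm{Dol}}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
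\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{clm}[prop]{Claim}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rk}[prop]{Remark}
\newtheorem{construct}{Construction}

\title[The Poisson isomorphism for irregular Higgs bundles]
{A short proof of the Poisson isomorphism for irregular Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szab\'o proved that the moduli space of irregular Higgs bundles with semi-simple
irregular part is, on dense open subsets, Poisson isomorphic to a relative Picard
bundle of curves in a family of ruled surfaces. We give a short proof. We glue the
relevant part of the surface from translates of the logarithmic cotangent bundle,
which reduces the spectral correspondence to the classical one, and we read off the
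equality of the Poisson structures from a chain of three inclusions of complexes.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Beauville, Narasimhan and Ramanan \cite{bnr} regards a Higgs
field on a curve as multiplication by the fibre coordinate of a line bundle, and so
turns a Higgs bundle into a sheaf on a ruled surface. In the presence of irregular
singularities the surface has to be blown up. This was observed by K.~Aker and
Sz.~Szab\'o \cite{A-Sz}, outlined by M.~Kontsevich and Y.~Soibelman
\cite[\S 8.3]{KS}, and carried out by Szab\'o in \cite{Sz}.

The proof in \cite{Sz} follows the Puiseux expansions of the eigenvalues, the
spectral curve and the spectral sheaf through a recursive sequence of blow-ups. For
the comparison of the symplectic forms it refers to \cite{Sz2}; see also \cite{HH}.
Related correspondences were later established by Diaconescu, Donagi and Pantev
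\cite{DDP} for generic polar parts, and by Lee and Lee \cite{LL} for families of
simple poles. Biswas, Bottacin and G\'omez \cite{BBG} compare the Poisson structures
when there is no blow-up, and Rains \cite{Ra} studies how Poisson moduli spaces of
sheaves behave under blow-ups. The purpose of this note is a direct proof of
Szab\'o's theorem that uses none of these results.

\begin{thm}[{\cite[Theorems 1.1 and 5.4]{Sz}}]\label{thm:main}
Let $C$ be a smooth complex projective curve with distinct points
$p_1,\ldots,p_n$, $n\geq 1$. Fix integers $m_i\geq 0$ and $r\geq 2$, and set
$N=r\sum_i(m_i+1)$. Let $\Mod\to\C^N$ be the moduli space of stable Higgs bundles of
rank $r$ with poles of order at most $m_i+1$ at $p_i$ and semi-simple irregular
parts, fibred by the eigenvalues of the polar parts. There are a family
$\widetilde{\mathcal Z}\to\C^N$ of blown-up ruled surfaces over $C$ and a relative
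Hilbert scheme of curves in $\widetilde{\mathcal Z}$ with the following property:
a dense open subset of $\Mod$ is Poisson isomorphic to a dense open subset of the
relative Picard bundle of torsion-free sheaves of rank $1$ on these curves.
\end{thm}

The precise statement is Theorem \ref{thm:Poisson}. The irregular parts may have
repeated eigenvalues. As in \cite[\S 5.2]{Sz}, the spaces then fall into pieces
according to the pattern of repetitions, and the degree formula of \cite{Sz} needs a
correction term, which we supply. We also recover the equivalence of categories for
parabolic objects \cite[Theorem 4.3]{Sz}, with no hypothesis on the spectral curve.

Two observations make the proof short. First, the open part of the surface that
contains the spectral curves is a union of copies of the logarithmic cotangent
bundle, glued by translations. One application of the implicit function theorem
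distributes a Higgs field among these charts, so no sheaf has to be followed through
a blow-up. Second, the deformation complexes of the sheaf lie between the cotangent
and the tangent complex of the Higgs bundle, and both Poisson structures are induced
by inclusions. Their comparison comes down to the fact that the trace of a matrix is
the sum of its diagonal entries. Density on both sides follows from Sard's theorem.

Several ingredients are borrowed. The block-diagonalisation is classical \cite{Wa}.
Our charts occur in \cite{Sz,DDP} as the last charts of the blow-ups, and starting
from such charts is familiar from the theory of the Painlev\'e equations \cite{ST}.
Computing $\Ext$ functorially by pushing a resolution down to $C$ is the method of
\cite{BBG}, and a factorisation of the Poisson map is used in \cite{LL2} to find the
symplectic leaves for simple poles. The projectivised universal sheaf in the density
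argument is modelled on the nested Hilbert scheme \cite{ES}.

Section \ref{sec:prelim} contains the splitting and the surface, Section
\ref{sec:corr} the correspondence, and Section \ref{sec:Poisson} the proof of
Theorem \ref{thm:main}. We work with complex analytic spaces. We take for granted
the classical correspondence and the two Poisson structures, all recalled below, and
the following general facts: Serre duality; the existence of Hilbert schemes, of
moduli spaces of simple sheaves, and of compactified Picard schemes for families of
integral curves \cite{AK}; and the fact that a simple sheaf $S$ on a projective
manifold has a universal deformation with tangent space $\Ext^1(S,S)$, whose base is
smooth if $\Ext^2(S,S)=0$ \cite{HL}.

\section{Irregular Higgs bundles and their surface}\label{sec:prelim}

\subsection{Irregular Higgs bundles}

Choose disjoint coordinate discs $U_i$ centred at the points $p_i$, and write $z$
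for the coordinate on any of them. Put
$$
 D=\sum_i(m_i+1)p_i,\qquad D_{\red}=\sum_i p_i,\qquad L=K_C(D).
$$
A Higgs bundle is a vector bundle $\E$ with a map $\theta:\E\to\E\otimes L$. It has
semi-simple irregular parts if in some frame near each $p_i$
\begin{equation}\label{eq:local}
 \theta=\dd Q_i+\Lambda_i\frac{\dd z}{z}+\mbox{holomorphic terms},\qquad
 Q_i=\diag(q_{i1},\ldots,q_{ir}),
\end{equation}
where $\Lambda_i$ is a constant matrix and $q_{ij}\in z^{-1}\C[z^{-1}]$ has a pole
of order at most $m_i$.

It costs nothing to be slightly more general. Fix a divisor $0\leq\Delta\leq D$ and
put $M=K_C(\Delta)$. For each $i$ fix a finite non-empty set
$\Phi_i\subset H^0(U_i,L)$ whose elements are distinct modulo $M$. A Higgs bundle is
\emph{of type $\Phi$} if, in some frame near each $p_i$, its field is congruent
modulo $M$ to a diagonal matrix with entries in $\Phi_i$. The \emph{main case},
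which corresponds to (\ref{eq:local}), is
$$
 \Delta=D_{\red},\qquad \Phi_i=\{\dd q_{i1},\ldots,\dd q_{ir}\}
 \quad\mbox{(repetitions discarded)}.
$$
Other choices are needed only in Remark \ref{rk:variants}.

\begin{clm}\label{clm:split}
Near $p_i$ a Higgs bundle of type $\Phi$ decomposes as
$$
 (\E,\theta)=\bigoplus_{\phi\in\Phi_i}(\E^\phi,\phi+\theta^\phi),\qquad
 \theta^\phi:\E^\phi\to\E^\phi\otimes M.
$$
Every morphism of Higgs bundles of type $\Phi$ respects such decompositions.
\end{clm}

\begin{proof}
Let $\mu$ generate $M$ at $p_i$. Write $\theta=(P+B)\mu$, where $P\mu$ is diagonal
with entries in $\Phi_i$ and $B$ is holomorphic. Group the frame into blocks
according to these entries, and let the subscripts $d$ and $o$ denote the
block-diagonal and the off-diagonal part of a matrix. On the block $(\phi,\psi)$ the
operator $\ad_P$ is multiplication by $(\phi-\psi)/\mu$, which has a pole if
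$\phi\neq\psi$. On off-diagonal matrices it therefore has an inverse $J$ that is
holomorphic and divisible by $z$. For off-diagonal $h$ put $B'=(B+Bh)_d$. The
identity $(P+B)(1+h)=(1+h)(P+B')$ is then equivalent to
$$
 h=J\bigl(hB'-(B+Bh)_o\bigr).
$$
The right-hand side vanishes identically when $J=0$. By the implicit function theorem
there is a solution $h$, holomorphic in $(J,B)$ near $J=0$ and zero at $J=0$. The
change of frame $1+h$ gives the decomposition.

A block $f:\E_1^\phi\to\E_2^\psi$ of a morphism satisfies
$(\psi-\phi)f=f\theta_1^\phi-\theta_2^\psi f$. If $\phi\neq\psi$, the ideal $I$
generated by the entries of $f$ thus lies in $zI$, so $f=0$.
\end{proof}

In the main case the residues of the $\theta^\phi$ are the diagonal blocks of
$\Lambda_i$, because $h$ vanishes at $p_i$.

\subsection{Parabolic structures}

An $\R$-parabolic sheaf with divisor $G$ is a decreasing left-continuous family of
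coherent sheaves $(S_\alpha)_{\alpha\in\R}$ with $S_{\alpha+1}=S_\alpha(-G)$.
Weighted filtrations of the fibres $\E|_{p_i}$ amount to such a family $\E_\alpha$
with divisor $D_{\red}$: for $0\leq\alpha<1$ take the sections of $\E$ whose values
at the $p_i$ have weight at least $\alpha$. The parabolic structure is
\emph{compatible} with $\theta$ if, in some frame as in (\ref{eq:local}), the
filtration is preserved by $\Lambda_i$ and by the coefficients of $Q_i$.

\begin{clm}\label{clm:par}
In the main case, a parabolic structure is compatible if and only if every
$(\E_\alpha,\theta)$ is a Higgs bundle of type $\Phi$.
\end{clm}

\begin{proof}
If it is compatible, the coefficients of $Q_i$ have a common eigenbasis adapted to
the filtration. For $0\leq\alpha<1$ we get a frame of $\E_\alpha$ by multiplying
some of its vectors by $z$. This does not change $\dd Q_i$, and $\theta-\dd Q_i$
stays logarithmic because its residue preserves the filtration. Conversely, Claim
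\ref{clm:split} applied to $\E_\alpha\to\E$ shows that $\E_\alpha$ is a sum of
$\theta^\phi$-invariant subsheaves of the $\E^\phi$. This is compatibility in a frame
adapted to the decomposition.
\end{proof}

\subsection{The surface}

\begin{construct}
For every $i$ and every $\phi\in\Phi_i$ let $Y^\phi$ be a copy of the total space of
$M|_{U_i}$. Glue it to $T^*(C\setminus D)$ over $U_i\setminus\{p_i\}$ by the
translation $v\mapsto\phi+v$. Call the result $\pi:Y\to C$, and let
$F^\phi\subset Y^\phi$ be the line over $p_i$.
\end{construct}

The tautological forms $\zeta$ of $T^*(C\setminus D)$ and $\zeta^\phi=w\mu$ of
$Y^\phi$ are related by
\begin{equation}\label{eq:zeta}
 \zeta=\phi+\zeta^\phi .
\end{equation}
Hence $\zeta$ is a section of $\pi^*L$ on all of $Y$. Since $\phi$ is closed,
$\omega=\dd\zeta$ equals $\dd w\wedge\mu$ on $Y^\phi$, so it generates
$K_Y(\pi^*\Delta)$. Omitting $\pi^*$ from twists, we use $\omega$ to identify
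$$
 K_Y=\OO_Y(-\Delta).
$$
The Poisson bivector $\omega^{-1}$ is then the inclusion $\OO_Y(-\Delta)\to\OO_Y$.

\begin{clm}\label{clm:compact}
$Y$ is an open subset of an iterated blow-up $\widetilde Z$ of the ruled surface
that compactifies the total space of $L$. In particular $Y$ is Hausdorff.
\end{clm}

\begin{proof}
Let $e$ be the multiplicity of $p_i$ in $D-\Delta$. With respect to the generator
$z^{-m_i-1}\dd z$ of $L$, let $w_0$ be the fibre coordinate and let
$c_0+c_1z+\cdots$ represent $\phi$. For $k=0,\ldots,e-1$ blow up the point
$(z,w_k)=(0,c_k)$. The complement of the proper transform of $z=0$ has coordinates
$z$ and $w_{k+1}=(w_k-c_k)/z$, and the last of these charts is $Y^\phi$. Do this for
all $\phi$, taking common centres only once. From the first coefficient at which
$\phi$ and $\psi$ differ, the centres for $\psi$ lie outside the subsequent charts
for $\phi$.
\end{proof}

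In the main case $\widetilde Z$ is the surface of \cite[Construction 1]{Sz}. We use
it only as a compactification of $Y$.

\section{The correspondence}\label{sec:corr}

Call a coherent sheaf $S$ on $Y$ \emph{spectral} if its support is finite over $C$
and $\pi_*S$ is locally free. The second condition says that $S$ is pure of
dimension $1$. The first holds whenever the support is compact, since the fibres of
$\pi$ are unions of affine lines. We use the same term on the total space of $M$
over an open subset of $C$.

On such a total space we have the classical correspondence \cite{bnr},
\cite[Lemma 6.8]{Si}. A map $\theta:\E\to\E\otimes M$ is the same as an action of
$\Sym M^\vee$ on $\E$. Hence $S\mapsto(\pi_*S,\zeta\cdot)$ is an equivalence from
spectral sheaves to pairs $(\E,\theta)$, and its inverse is given by the exact
sequence
\begin{equation}\label{eq:bnr}
 0\to\pi^*(\E\otimes M^\vee)\xrightarrow{\ \zeta-\theta\ }\pi^*\E\to S\to 0 .
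\end{equation}

\begin{thm}\label{thm:bnr}
The functor $S\mapsto(\pi_*S,\zeta\cdot)$ is an equivalence between spectral sheaves
on $Y$ and Higgs bundles of type $\Phi$. In the main case it induces an equivalence
between $\R$-parabolic spectral sheaves with divisor $\pi^{-1}(D_{\red})$ and Higgs
bundles of type $\Phi$ with a compatible parabolic structure.
\end{thm}

\begin{proof}
Let $S$ be spectral. After shrinking $U_i$, each connected component of its support
over $U_i$ has a single point over $p_i$. So $S=\bigoplus S^\phi$ over $U_i$, with
$S^\phi$ a spectral sheaf on $Y^\phi$. By (\ref{eq:zeta}) the direct image is of type
$\Phi$.

Conversely, decompose $(\E,\theta)$ as in Claim \ref{clm:split}, and let $S^\phi$ be
the sheaf on $Y^\phi$ attached to $(\E^\phi,\theta^\phi)$ by (\ref{eq:bnr}). Its
support is proper over $U_i$, hence closed in $\pi^{-1}(U_i)$, so we may extend it by
zero. We have $\zeta^\phi-\theta^\phi=\zeta-\theta$ on $\pi^*\E^\phi$. Therefore
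$\bigoplus S^\phi$ glues to the sheaf attached to $(\E,\theta)$ on
$T^*(C\setminus D)$. This construction is functorial by Claim \ref{clm:split}, and it
is inverse to the direct image because it is so in each chart.

On sheaves with support finite over $C$, the functor $\pi_*$ is exact and faithful
and commutes with twisting by $D_{\red}$. The parabolic statement thus follows from
Claim \ref{clm:par}.
\end{proof}

The \emph{spectral curve} $\Sigma\subset Y$ is the Fitting support of $S$. Its
equation is $\det(\zeta-\theta)=0$ away from $D$, and
\begin{equation}\label{eq:curve}
 \det(\zeta^\phi-\theta^\phi)=0\quad\mbox{near } F^\phi .
\end{equation}
For integral $\Sigma$, Theorem \ref{thm:bnr} is \cite[Theorem 4.3]{Sz}: the
conditions listed there say that $\Sigma$ lies in $Y$ and meets $F^\phi$ in
$\rank\E^\phi$ points.

\section{The Poisson isomorphism}\label{sec:Poisson}

Write the points of $\C^N$ as $a=(q_{ij},\lambda_{ij})$, with $q_{ij}$ as in
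(\ref{eq:local}) and $\lambda_{ij}\in\C$. Each $a$ determines data $\Phi$, $Y$,
$\widetilde Z$ as in the main case. Let $\nu_{ijk}$ be the pole order of
$q_{ij}-q_{ik}$, taken to be $0$ if $q_{ij}=q_{ik}$. Fixing these numbers divides
$\C^N$ into finitely many strata $A\times\C^{rn}$, where $A$ is open in a vector
space of $q$'s. We form all families and moduli spaces over each stratum and take
their disjoint union. This cannot be avoided, because the genus of the spectral curve
depends on the stratum; but see Remark \ref{rk:variants}(3).

Over $A$, any two centres at the same stage in Claim \ref{clm:compact} are sections
that coincide or are disjoint. So the surfaces $\widetilde Z$ form a family
$$
 \widetilde{\mathcal Z}\to\C^N,
$$
smooth and projective over each stratum. Moreover, the operator $J$ of Claim
\ref{clm:split} is holomorphic in $(q,z)$ and divisible by $z$. The proofs of Claim
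\ref{clm:split} and of the first part of Theorem \ref{thm:bnr} therefore apply
unchanged to families over any complex space $T\to A$. Here local freeness of
$\pi_*S$ says that $S$ is flat over $T$ with pure fibres.

\subsection{The Dolbeault moduli space}

Fix an integer $\delta$. Let $\Mod$ be the moduli space of triples $(a,\E,\theta)$,
where $(\E,\theta)$ is a stable Higgs bundle of degree $\delta$ and of the type
$\Phi$ determined by $a$, and
\begin{equation}\label{eq:residue}
 \det(w-\res_{p_i}\theta^\phi)=\prod_{j:\ \dd q_{ij}=\phi}(w-\lambda_{ij})
 \qquad\mbox{for all $i$ and all }\phi\in\Phi_i .
\end{equation}
Stability means that non-zero proper invariant subbundles have smaller slope; for
parabolic stability see Remark \ref{rk:variants}(1). The space $\Mod$ exists by
Theorem \ref{thm:bnr}: it is the finite cover, obtained by ordering the roots in
(\ref{eq:residue}), of an open subset of the relative moduli space of simple sheaves
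over $A$. Let $\Mod^0\subset\Mod$ be the open subset where $\Sigma$ is smooth,
connected and unramified over $D_{\red}$.

Fix $(\E,\theta)$. For any Higgs bundle $(\E',\theta')$ consider the complex in
degrees $0$ and $1$
$$
 \cC(\E')=\bigl[\sHom(\E,\E')\to\sHom(\E,\E')\otimes L\bigr],\qquad
 s\mapsto\theta's-s\theta .
$$
The moduli space $\cH$ of all stable Higgs bundles of rank $r$ and degree $\delta$
has tangent space $\HH^1(\cC(\E))$. Its cotangent space is $\HH^1(\cC(\E(-D)))$, the
pairing being the cup product followed by the map
$$
 t_C:\HH^2(\cC(\E(-D)))\to H^1(C,K_C)=\C
$$
induced by $\tr:\sEnd(\E)\otimes K_C\to K_C$. The Poisson structure of Bottacin and
Markman \cite{Bo,Ma}, which is the one used in \cite[\S 5.1]{Sz}, is the map
$$
 \Pi_{\Dol}:\HH^1(\cC(\E(-D)))\to\HH^1(\cC(\E))
$$
induced by $\E(-D)\subset\E$. We shall see that $\Mod^0\to A\times\cH$ is an
immersion to which $\Pi_{\Dol}$ is tangent, so that it restricts to $\Mod^0$.

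\subsection{The relative Picard bundle}

Let $x_{ij}$ be the point $\lambda_{ij}\,\dd z/z$ of the line $F^{\dd q_{ij}}$. Let
$\Hilb_{\rel}$ be the relative Hilbert scheme of integral curves
$\Sigma\subset\widetilde Z$ that lie in $Y$ and cut out the divisor
$\sum x_{ij}$ on the lines $F^\phi$. Let $\Pic_{\rel}\to\Hilb_{\rel}$ parameterise
the torsion-free sheaves $S$ of rank $1$ on these curves with
$\chi(S)=\delta+r\chi(\OO_C)$. Let $\Pic^0_{\rel}$ be the open subset where $\Sigma$
is smooth and the $x_{ij}$ are distinct.

The space $\Pic^0_{\rel}$ is smooth over $A$. Indeed, the normal bundle
$\cN_\Sigma=K_\Sigma(D_{\red})$ has no $H^1$, ordering distinct points is \'etale,
and Picard schemes of curves are smooth. The fibre over a point of $A$ has tangent
space $\Ext^1(S,S)$ and cotangent space $\Ext^1(S,S\otimes K_Y)$. The pairing is the
Yoneda product followed by
$$
 t_Y:\Ext^2(S,S\otimes K_Y)=H^1(\Sigma,\cN_\Sigma\otimes K_Y)
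 =H^1(\Sigma,K_\Sigma)=\C .
$$
Here we use $\sExt^1(S,S)=\cN_\Sigma$ and the Poincar\'e residue
$f^{-1}\dd f\wedge\beta\mapsto\beta|_\Sigma$, where $f$ is a local equation of
$\Sigma$. The Poisson structure of \cite{DM} and \cite[\S 5.2]{Sz} is tangent to
these fibres and is the map
$$
 \Pi_{\Pic}:\Ext^1(S,S\otimes K_Y)\to\Ext^1(S,S)
$$
induced by $S\otimes K_Y=S(-\Delta)\subset S$. These formulas make sense for any
$\Delta$. Other sign conventions amount to replacing $\omega$ by $-\omega$.

\subsection{Comparison of the bivectors}

\begin{prop}\label{prop:compare}
Let $S$ be a line bundle on a smooth connected compact curve $\Sigma\subset Y$, with
direct image $(\E,\theta)$. The differential
$\iota:\Ext^1(S,S)\to\HH^1(\cC(\E))$ of the direct image is injective, and
$$
 \Pi_{\Dol}=\iota\circ\Pi_{\Pic}\circ\iota^\vee .
$$
\end{prop}

\begin{proof}
We first extend (\ref{eq:bnr}) from $T^*(C\setminus D)$ to a locally free resolution
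$$
 0\to R\xrightarrow{\ \zeta-\theta\ }\pi^*\E\to S\to 0
$$
on $Y$. Near $F^\phi$, a summand $\pi^*\E^\psi$ with $\psi\neq\phi$ maps to zero in
$S$, and on it $\zeta-\theta=(\phi-\psi)(1+O(z))$. So there we take
$$
 R=\pi^*(\E^\phi\otimes M^\vee)\oplus
 \bigoplus_{\psi\neq\phi}(\phi-\psi)^{-1}\pi^*\E^\psi .
$$
Since $\phi-\psi$ is a section of $L$ but not of $M$, we have
\begin{equation}\label{eq:R}
 \pi^*(\E\otimes L^\vee)\subset R\subset\pi^*(\E\otimes M^\vee).
\end{equation}
For a spectral sheaf $S'$ with direct image $\E'$, the complex
$$
 \cB(S')=\pi_*\bigl[\sHom(\pi^*\E,S')\to\sHom(R,S')\bigr]
$$
has hypercohomology $\Ext^\bullet(S,S')$. Its term of degree $0$ is
$\sHom(\E,\E')$, and its differential is $s\mapsto\theta's-s\theta$. By
(\ref{eq:R}), its term of degree $1$ is a vector bundle lying between
$\sHom(\E,\E')\otimes M$ and $\sHom(\E,\E')\otimes L$. As $L(-D)=M(-\Delta)$, we
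obtain inclusions of complexes
\begin{equation}\label{eq:chain}
 \cC(\E'(-D))\xrightarrow{\ \kappa\ }\cB(S'(-\Delta))\longrightarrow
 \cB(S')\xrightarrow{\ \iota\ }\cC(\E'),
\end{equation}
and these are natural transformations between exact functors of $S'$. Taking $S'=S$
and applying $\HH^1$ gives
$$
 \Pi_{\Dol}=\iota\circ\Pi_{\Pic}\circ\kappa .
$$
The cokernel of $\iota$ in (\ref{eq:chain}) is concentrated in degree $1$, so $\iota$
is injective on $\HH^1$. It remains to show that $\iota$ is the differential and that
$\kappa$ is its transpose.

View a first-order deformation $u$ of $S$ as an extension
$0\to S\to S_u\to S\to 0$, and apply (\ref{eq:chain}) to it. The connecting maps
commute with $\iota$ and $\kappa$. They send $\Id_S$ to $u$ and $\Id_\E$ to the class
of $\pi_*S_u$, so $\iota$ is the differential. In general they are the products with
$u$ and with $\iota(u)$ respectively. Hence
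$$
 u\circ\kappa(\xi)=\kappa\bigl(\iota(u)\cup\xi\bigr)\qquad
 \mbox{for }\xi\in\HH^1(\cC(\E(-D))),
$$
and it suffices to prove that $t_Y\circ\kappa=t_C$ on $\HH^2$.

On a curve, $\HH^2$ of a two-term complex is $H^1$ of its cokernel. Summation over
the sheets, $\pi_*K_\Sigma\to K_C$, induces the identity of $\C$ on $H^1$. So we only
need the composite
$$
 \sEnd(\E)\otimes K_C\xrightarrow{\ \kappa\ }\pi_*\sExt^1(S,S\otimes K_Y)
 =\pi_*K_\Sigma\to K_C
$$
to be the trace. It is a map of vector bundles, so we may check this on a disc in
$C\setminus D$ where $\theta=\diag(\theta_1,\ldots,\theta_r)\,\dd z$ with distinct
entries. There $\zeta=w\,\dd z$, and the resolution is the direct sum of the maps
$w-\theta_k$. On the $k$-th sheet, $\kappa$ sends a matrix $b\,\dd z$ to the residue
of $b_{kk}\,\dd w\wedge\dd z/(w-\theta_k)$, which is $b_{kk}\,\dd z$. The sum over
$k$ is $\tr(b)\,\dd z$.
\end{proof}

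\subsection{Density}

\begin{prop}\label{prop:dense}
Let $\Delta\geq D_{\red}$. A stable Higgs bundle of rank $r$ and type $\Phi$ has
arbitrarily small deformations of type $\Phi$ whose spectral curve is smooth,
connected and unramified over $D_{\red}$.
\end{prop}

\begin{proof}
Let $S$ be the spectral sheaf. It is simple by stability. We claim that
\begin{equation}\label{eq:vanish}
 \Ext^2(S,S')=0\quad\mbox{for every $S'\subset S$ of colength at most $1$.}
\end{equation}
Otherwise Serre duality on $\widetilde Z$ gives a non-zero map $f:S'\to S(-\Delta)$.
Let $I$ be the image of $\pi_*f$ and let $s\geq 1$ be its rank. Stability, applied
to the kernel and to the image, gives
$$
 s\delta/r-1\leq\deg I\leq s(\delta/r-n),
$$
and the first inequality is strict if $s<r$. This forces $r=s=1$, a contradiction.

In particular the universal deformation $\cS$ of $S$ has a smooth base $(T,0)$. For
small $T$ all its members $S_t$ are spectral and simple. Let $W=\PP(\cS)$ be the
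space of triples $(t,y,[\ell])$ with $\ell:S_t\to\C_y$ surjective. It is proper over
$T$. Locally $\cS$ is the cokernel of a $k\times k$ matrix $G(t,y)$, as in
(\ref{eq:bnr}), and $W$ is defined in $T\times Y\times\PP^{k-1}$ by the $k$ equations
$$
 \ell\, G(t,y)=0
$$
for a row vector $\ell$. At a point $(0,y,[\ell])$ of $W$, the derivative of
$\ell G$ with respect to $\ell$ has cokernel $\Ext^1(S,\C_y)$. The derivative with
respect to $t$ induces, up to sign, the map
$\ell_*:\Ext^1(S,S)\to\Ext^1(S,\C_y)$. This map is onto by (\ref{eq:vanish}) for
$S'=\ker\ell$. After shrinking $T$, therefore, $W$ is smooth of dimension $\dim T+1$
and $W\to Y$ is a submersion. In particular the preimage $W'\subset W$ of $D_{\red}$
is a smooth hypersurface.

By Sard's theorem, $W\to T$ and $W'\to T$ have common regular values $t$ arbitrarily
close to $0$. For such $t$, $W_t$ is a smooth compact curve and $W'_t$ is reduced.
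The fibres of $W_t\to Y$ are projective spaces. A fibre of positive dimension would
be a connected component of $W_t$, and its image would be an isolated point of the
support of the pure sheaf $S_t$, which is impossible. Hence $S_t$ is locally
generated by one element, and $W_t$ is its spectral curve. This curve is unramified
over $D_{\red}$ because $W'_t$ is reduced, and connected because $S_t$ is simple.
\end{proof}

We can now prove the precise form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:Poisson}
The open subsets $\Mod^0\subset\Mod$ and $\Pic^0_{\rel}\subset\Pic_{\rel}$ are
dense, and the equivalence of Theorem \ref{thm:bnr} induces a Poisson isomorphism
$$
 (\Mod^0,\Pi_{\Dol})\cong(\Pic^0_{\rel},\Pi_{\Pic})
$$
over $\C^N$. The coordinates of $\C^N$ are Casimir functions, and the line bundles
in $\Pic^0_{\rel}$ have degree
\begin{equation}\label{eq:degree}
 d=\delta+\frac{r(r-1)}2\deg L-\sum_i\sum_{j<k}(m_i-\nu_{ijk}).
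\end{equation}
\end{thm}

\begin{proof}
By (\ref{eq:curve}), condition (\ref{eq:residue}) says that $\Sigma$ cuts out
$\sum x_{ij}$. A torsion-free sheaf of rank $1$ on an integral curve $\Sigma$ is
spectral, with spectral curve $\Sigma$. Its Higgs bundle has no non-zero proper
invariant subbundle, so it is stable. Conversely, if the spectral curve is smooth,
then the matrix in (\ref{eq:bnr}) has corank $1$ along it, so $S$ is a line bundle on
it. This also holds in families. Theorem \ref{thm:bnr} thus identifies the moduli
functors of $\Mod^0$ and $\Pic^0_{\rel}$.

Proposition \ref{prop:dense} applies to every point of $\Mod$ and of $\Pic_{\rel}$.
The labels $\lambda_{ij}$ can be carried along the deformation by continuity of
roots. This proves both density statements.

By Proposition \ref{prop:compare}, $\Mod^0\to A\times\cH$ is an immersion,
$\Pi_{\Dol}$ is tangent to it, and the restriction is $\Pi_{\Pic}$. A vector in the
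image of $\Pi_{\Pic}$ fixes $q$ and moves $\Sigma$ by a section of
$\cN_\Sigma(-D_{\red})$. It therefore fixes the points $x_{ij}$, and so all of $a$.

Finally, $\chi(S)=\chi(\E)$ and the Riemann--Hurwitz formula give $d=\delta+b/2$,
where $b$ is the degree of the ramification divisor of $\Sigma\to C$. The
discriminant of $\theta$ is a section of $L^{r(r-1)}$ with $b$ zeros outside $D$. At
$p_i$ the difference of the $j$-th and $k$-th eigenvalues has a pole of order
$\nu_{ijk}+1$, so as a section of $L$ it vanishes to order $m_i-\nu_{ijk}$. Counting
the zeros of the discriminant gives (\ref{eq:degree}).
\end{proof}

The double sum in (\ref{eq:degree}) vanishes exactly on the open stratum, where we
recover the formula of \cite[Theorem 5.4]{Sz}.

\begin{rk}\label{rk:variants}
The same propositions cover three variants of the statement.

(1) \emph{Parabolic stability.} Following \cite[\S 5.1]{Sz}, one may instead let
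$\Mod$ consist of parabolically stable objects with regular residues
$\res\theta^\phi$, the weights being attached to the indices $(i,j)$. A flag
preserved by a regular matrix is determined by the order of the eigenvalues and varies
continuously with the matrix and its ordered eigenvalues. So $\Mod^0$ does not
change, and we need only recheck simplicity and (\ref{eq:vanish}). By regularity $S$
is cyclic near the lines $F^\phi$. Its local endomorphisms there are functions and
preserve every $S_\alpha$, so $S$ is simple. If $S'=S$ near these lines, then
$f:S'\to S(-D_{\red})$ is parabolic for the same reason, and the estimate in
Proposition \ref{prop:dense} holds with parabolic degrees. Otherwise
$S(-D_{\red})\subsetneq S'$. Then $f$ is a scalar on $S(-D_{\red})$, hence on $S'$,
and this scalar must be $0$.

(2) \emph{Blowing up the residues.} If the $x_{ij}$ are distinct, we may take
$\Delta=0$ and $\Phi_i=\{a_{i1},\ldots,a_{ir}\}$, where
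$a_{ij}=\dd q_{ij}+\lambda_{ij}\dd z/z$. This blows up the points $x_{ij}$ as well
and makes $Y$ symplectic. The incidence condition becomes the condition that $\Sigma$
meet each line $F^{a_{ij}}$ once. Theorem \ref{thm:bnr} and Proposition
\ref{prop:compare} then identify the fibre of $\Mod^0$ over $a$ with a relative
Picard bundle carrying Mukai's symplectic form.

(3) \emph{A single flat family.} Proposition \ref{prop:dense} with $\Delta=D$ and
$\Phi_i=\{0\}$ shows that the part of $\Mod^0$ over the open stratum already has
dense image in all of $\cH$. For this part no stratification is needed. Regard the
$a_{ij}$ as functions of $z$, as in Claim \ref{clm:compact}, and blow up the constant
family of ruled surfaces over $\C^N$ along the ideals
$\bigl(z^{m_i+1},\prod_j(w_0-a_{ij})\bigr)$. The two generators form a regular
sequence on every fibre, so the result is a flat projective family of blown-up ruled
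surfaces over all of $\C^N$. Where the values $a_{i1}(0),\ldots,a_{ir}(0)$ are
distinct for each $i$, the ideals are locally $(z^{m_i+1},w_0-a_{ij})$. There the
fibre contains the surface $Y$ of (2) as an open subset.
\end{rk}

\end{document}
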